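\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ran}{\operatorname{Ran}}

\begin{document}
\title[Blow-up for the Novikov equation]{On the Cauchy problem for the integrable Novikov equation with cubic nonlinearity: a necessary and sufficient condition for blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper deals with the Novikov equation, an integrable Camassa-Holm type equation with cubic nonlinearity. We determine exactly which smooth data on the line lead to wave breaking. For $u_0\in H^s$ with $s>5/2$, the solution is global if and only if the momentum $u_0-\partial_x^2u_0$ does not change sign. This is the counterpart of McKean's theorem for the Camassa-Holm equation. No further decay is assumed, and the zero set of the momentum is arbitrary. We first show that the energy of a global solution escapes to the right of every characteristic that has some momentum ahead of it. A winding number argument for the Lax pair then excludes a change of sign.
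\end{abstract}

\maketitle

\noindent{\small 2020 {\it Mathematics Subject Classification.} 35B44, 35G25, 37K10.}

\section{Introduction}

The subject of this paper is the Cauchy problem for the Novikov equation,
\begin{equation}\label{e1.1}
\begin{cases}
m_t+u^2m_x+3uu_xm=0,\quad m=u-u_{xx}, & t>0,\ x\in\R,\\
u(0,x)=u_0(x), & x\in\R.
\end{cases}
\end{equation}
Novikov \cite{nov} found this equation in a symmetry classification of Camassa-Holm type equations. Hone and Wang \cite{hw} gave its bi-Hamiltonian structure and a matrix Lax pair, which can be written as
\begin{equation}\label{lax}
\begin{aligned}
&\psi-\psi_{xx}=\lambda mN, && N_x=m\psi,\\
&\psi_t+u^2\psi_x-uu_x\psi=uN,\qquad && N_t+u^2N_x=\lambda^{-1}(N+u_x\psi-u\psi_x).
\end{aligned}
\end{equation}
The equation has the peakons $\pm\sqrt c\,e^{-|x-ct|}$, $c>0$, and explicit multi-peakon solutions \cite{hls,kl}. It is locally well-posed in $H^s$ for $s>3/2$ \cite{hh,nz}, and it has global conservative weak solutions \cite{ccl}.

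For the Camassa-Holm (CH) equation \cite{ch}
\[
m_t+um_x+2u_xm=0,\qquad m=u-u_{xx},
\]
it is known exactly which solutions break. After the partial results of Constantin and Escher \cite{ce}, McKean \cite{mc1,mc2} proved that blow-up occurs if and only if there are points $x_1<x_2$ with $m_0(x_1)>0>m_0(x_2)$. See \cite{jnz} for another proof, and \cite{pre} for data whose momentum is not integrable.

Two integrable analogues of the CH equation have a cubic nonlinearity. The first is the modified CH equation $m_t+((u^2-u_x^2)m)_x=0$, for which Fu, Gui, Liu and Qu \cite{fglq} and Gui, Liu, Olver and Qu \cite{gloq} obtained sufficient conditions for blow-up by following the momentum along characteristics. The second is \eqref{e1.1}. Its solutions are known to be global when $m_0=u_0-\partial_x^2u_0$ has one sign \cite{wy,ylz}. Sufficient conditions for blow-up were found in \cite{cglq,jn,ylz}. They also rest on differential inequalities along a characteristic, and they require a particular arrangement of the momentum or a steep initial slope. To our knowledge, no necessary and sufficient condition has been published.

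Our purpose is to give such a condition for \eqref{e1.1}. We prove that
\begin{center}
{\it a solution with $u_0\in H^s$, $s>5/2$, blows up in finite time\\ if and only if $m_0$ changes sign}
\end{center}
(see Theorem \ref{t5.1}). In contrast with the CH equation, the order of the two signs plays no role.

The difficulty is that waves of both signs travel to the right. Opposite signs need not approach each other, and a pair of peakons of opposite signs can separate forever. Heuristically, a continuous momentum behaves differently because it sheds arbitrarily slow waves, which must be overtaken in the end. This may happen very late. We therefore assume that the solution is global and look for a contradiction at large times.

We first study the compact operator $K$ associated with the spatial half of \eqref{lax}. Its real part is nonnegative and has rank one, and its exponential $e^{tK}$ computes the distance from $u(t)$ to the functions supported on the right of a characteristic. From this we deduce that the energy on the left of the characteristic tends to zero, provided some momentum lies ahead of it (see Theorem \ref{t3.1}). Since $|m|^{2/3}$ is a conserved density, $u$ must then eventually take the sign of $m$ along each characteristic on which $m\ne0$ (see Theorem \ref{t3.2}).

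We next consider the argument $\theta$ of the vector $(\psi,N)$ in \eqref{lax}. As $x$ increases, $\theta$ turns in the direction given by the sign of $m$. As $t$ increases, it turns in the direction given by the sign of $-u$. Between a characteristic with $m>0$ and one with $m<0$ on its right, the winding of $\theta$ is therefore unable to decrease appreciably. It can be made as large as we wish by taking $\lambda$ large, but it has to disappear when the energy escapes. This is the contradiction.

Several ingredients come from earlier work. The operator $K$ is the continuous form of the Lax matrix of Hone, Lundmark and Szmigielski \cite{hls}. Kardell and Lundmark \cite{kl} observed that the eigenvalues of that matrix have nonnegative real parts for peakons of arbitrary signs. The use of $e^{tK}$ is modeled on the $QR$ factorization and the sorting property of the Toda flow \cite{dnt,sy}. The completeness argument in Lemma \ref{l2.2} goes back to Liv\v{s}ic and Krein \cite{gk}, and $\theta$ is a variant of the Pr\"ufer angle.

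Section 2 recalls the local theory and develops the properties of $K$. Section 3 describes the long-time behavior of global solutions, and Section 4 treats the oscillation of Jost solutions. The blow-up criterion is proved in Section 5.

\vskip 0.1cm
\noindent{\it Notation.} We write $G(x)=\frac12e^{-|x|}$, so that $G*f=(1-\partial_x^2)^{-1}f$. The inner product and the norm of the complex space $H^1=H^1(\R)$ are
\[
\langle\psi,\chi\rangle=\int_\R(\psi\bar\chi+\psi_x\bar\chi_x)\,dx,\qquad \|\psi\|=\langle\psi,\psi\rangle^{1/2}.
\]
The function $\psi-\psi_{xx}$ is called the momentum of $\psi$. The singular values of a compact operator $B$ are $\sigma_1(B)\ge\sigma_2(B)\ge\cdots$. Solutions of \eqref{e1.1} are real, and $s>5/2$ throughout. In particular, their momentum is continuous, bounded and square integrable.

\section{Preliminaries}

We use the following known results.

\begin{prop}\label{p2.1}\cite{hh,llq,nz,wy}
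For $u_0\in H^s$, problem \eqref{e1.1} has a unique maximal solution
\[
u\in C([0,T^*);H^s)\cap C^1([0,T^*);H^{s-1}).
\]
If $T^*<\infty$, then $\|u_x(t)\|_{L^\infty}$ is unbounded on $[0,T^*)$. The quantities
\[
\int_\R(u^2+u_x^2)\,dx\qquad\text{and}\qquad\int_\R\Big(u^4+2u^2u_x^2-\frac13u_x^4\Big)dx
\]
are conserved.
\end{prop}

The two conservation laws and the embedding $H^1\subset L^\infty$ give
\begin{equation}\label{bound}
\sup_{0\le t<T^*}\big(\|u(t)\|_{L^\infty}+\|u(t)\|_{W^{1,4}}\big)<\infty.
\end{equation}
The characteristics are defined by
\[
q_t(t,\xi)=u^2(t,q(t,\xi)),\qquad q(0,\xi)=\xi.
\]
Each $q(t,\cdot)$ is an increasing diffeomorphism of $\R$, and \eqref{e1.1} yields
\begin{equation}\label{transport}
q_\xi=\exp\Big(2\int_0^t(uu_x)(\tau,q(\tau,\xi))\,d\tau\Big),\qquad m(t,q)\,q_\xi^{3/2}=m_0.
\end{equation}
Thus $m$ keeps its sign along characteristics, and for $\alpha<\beta$
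\begin{equation}\label{casimir}
\int_{q(t,\alpha)}^{q(t,\beta)}|m(t,x)|^{2/3}dx=\int_\alpha^\beta|m_0(\xi)|^{2/3}d\xi.
\end{equation}

For the rest of this section we fix a real $u\in H^s$, with momentum $m$. For $\psi\in H^1$ put
\begin{equation}\label{K}
N[\psi](x)=\int_{-\infty}^xm\psi\,dy,\qquad K\psi=G*(mN[\psi]).
\end{equation}
The operator $K$ is bounded from $H^1$ to $H^2$. Since
\[
\langle K\psi,\chi\rangle=\iint_{y<x}(m\psi)(y)\,(m\bar\chi)(x)\,dy\,dx,
\]
its adjoint in $H^1$ satisfies
\begin{equation}\label{adj}
K^*\chi=G*\Big(m\int_x^\infty m\chi\,dy\Big),\qquad (K+K^*)\psi=\langle\psi,u\rangle u.
\end{equation}

\begin{lem}\label{l2.1}
The operator $K$ is compact on $H^1$, and $j\,\sigma_j(K)\to0$ as $j\to\infty$.
\end{lem}

\begin{proof}
We have $K=\iota^*V\iota$, where $\iota:H^1\to L^2$ is the embedding and $Vf=m\int_{-\infty}^xmf\,dy$. For an interval $I$, let $V_I=1_IV1_I$ and $\ell=\int_Im^2dx$. The map
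\[
(Ug)(x)=1_I(x)\,m(x)\,g\Big(\int_{-\infty}^x1_Im^2dy\Big)
\]
is an isometry from $L^2(0,\ell)$ into $L^2(\R)$. Moreover $V_I=UJU^*$, where $Jg(y)=\int_0^yg$. The singular values of $J$ are $2\ell/((2j-1)\pi)$, so $\sigma_j(V_I)\le\ell/j$.

Split $\R$ into $I_-=(-\infty,-R)$, $I_0=[-R,R]$ and $I_+=(R,\infty)$. Then $V-V_{I_-}-V_{I_0}-V_{I_+}$ has rank at most three. Recall that
\[
\sigma_{i+j-1}(B+B')\le\sigma_i(B)+\sigma_j(B'),\qquad \sigma_{i+j-1}(BB')\le\sigma_i(B)\sigma_j(B').
\]
As $1_{I_0}\iota$ is compact, the second inequality gives $\sigma_j(\iota^*V_{I_0}\iota)=o(1/j)$. The first then gives
\[
\limsup_{j\to\infty}j\,\sigma_j(K)\le C\int_{|x|>R}m^2dx
\]
with an absolute constant $C$. Now let $R\to\infty$.
\end{proof}

For $\delta>0$, let $\Pi_\delta$ be the Riesz projection of $K$ associated with the eigenvalues $\mu$ such that $\re\mu>\delta$. It has finite rank.

\begin{lem}\label{l2.2}
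The function $u$ lies in the $H^1$-closure of $\bigcup_{\delta>0}\Ran\Pi_\delta$.
\end{lem}

\begin{proof}
Let $\mathcal R$ be the closed span of the generalized eigenvectors of $K$ with nonzero eigenvalues. We first show that the orthogonal projection $w$ of $u$ onto $\mathcal R^\perp$ is zero.

The space $\mathcal R^\perp$ is invariant under $K^*$. Call the restriction $K_1$. An eigenvector of $K^*$ with eigenvalue $\bar\mu\ne0$ cannot be orthogonal to the generalized eigenspace of $K$ for $\mu$. Hence the compact operator $K_1$ has no nonzero spectrum, and the functions
\[
X(z)=(1-zK_1)^{-1}w,\qquad \Theta(z)=1+z\langle X(z),w\rangle
\]
are entire. By \eqref{adj} we have $K_1+K_1^*=\langle\cdot,w\rangle w$. Together with $zK_1X=X-w$, this gives
\[
|z|^2|\langle X,w\rangle|^2=2|z|^2\re\langle K_1X,X\rangle=2(\re z)\|X\|^2-2\re\big(z\langle X,w\rangle\big).
\]
In other words,
\[
|\Theta(z)|^2=1+2(\re z)\|X(z)\|^2.
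\]
So $\log|\Theta|$ is a nonnegative harmonic function in the right half-plane that vanishes on the boundary. Such a function is a multiple of $\re z$. Since $\Theta(0)=1$, it follows that $\Theta(z)=e^{hz}$, where $h=\Theta'(0)=\|w\|^2$.

Suppose that $h>0$, and consider the skew-adjoint operator $B=K_1-\frac12\langle\cdot,w\rangle w$. If $\Theta(z)=-1$, then $z\langle X,w\rangle=-2$, and hence $zBX=X\ne0$. Thus $B$ has the eigenvalues $h/(i\pi(2k+1))$, $k\in\mathbb Z$, and $\sigma_j(B)\ge h/(2\pi j)$. On the other hand,
\[
\sigma_{j+1}(B)\le\sigma_j(K_1)\le\sigma_j(K)=o(1/j)
\]
by Lemma \ref{l2.1}. This contradiction shows that $u\in\mathcal R$.

If $K\psi=\mu\psi$, then $2(\re\mu)\|\psi\|^2=|\langle\psi,u\rangle|^2$ by \eqref{adj}, so $\re\mu\ge0$. If $\re\mu=0$, then $\psi\perp u$ and $K^*\psi=\bar\mu\psi$. Purely imaginary eigenvalues therefore have no Jordan chains, and their eigenvectors are orthogonal both to $u$ and to the generalized eigenvectors of all other eigenvalues. These eigenvectors can be removed from the span, which proves the lemma.
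\end{proof}

\begin{lem}\label{l2.3}
If $m$ has no zero in the open interval $I$, then $\Pi_\delta$ maps $C_c^\infty(I)$ onto $\Ran\Pi_\delta$.
\end{lem}

\begin{proof}
Otherwise some nonzero element of $\Ran\Pi_\delta^*$ is orthogonal to $\Pi_\delta C_c^\infty(I)$, and hence to $C_c^\infty(I)$. This means that the finite-dimensional space
\[
Z=\{\chi\in\Ran\Pi_\delta^*:\ \chi-\chi_{xx}=0\text{ in }I\}
\]
is not trivial. The operator $K^*$ is invertible on $\Ran\Pi_\delta^*$. Suppose that $\chi\in\Ran\Pi_\delta^*$ and $K^*\chi\in Z$, and put $\tilde N=\int_x^\infty m\chi\,dy$. By \eqref{adj}, $m\tilde N=0$ in $I$. Hence $\tilde N=0$ in $I$, and differentiation gives $\chi=0$ in $I$.

It follows that $Z$ is invariant under $(K^*)^{-1}$. So $Z$ contains an eigenvector $\chi$ of $K^*$, with an eigenvalue $\bar\mu\ne0$, and both $\chi$ and $\tilde N$ vanish in $I$. But they solve the linear system
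\[
\bar\mu(\chi-\chi_{xx})=m\tilde N,\qquad \tilde N_x=-m\chi
\]
on $\R$. Therefore $\chi\equiv0$, which is absurd.
\end{proof}

\section{Long-time behavior of global solutions}

In this section $u$ is a solution of \eqref{e1.1} with $T^*=\infty$. We write $K(t)$ for the operator \eqref{K} associated with $u(t)$, and $K_0=K(0)$.

\subsection{A linear flow}
For a function $\psi(t,x)$ with momentum $n$, and with $N=\int_{-\infty}^xm\psi\,dy$, we introduce the Lagrangian unknowns
\[
\hat\psi=q_\xi^{-1/2}\,\psi(t,q),\qquad \hat n=q_\xi^{3/2}\,n(t,q),\qquad \hat N=N(t,q)=\int_{-\infty}^\xi m_0\hat\psi\,d\eta.
\]
The last equality follows from \eqref{transport}. For $\psi=u$ we have $\hat n=m_0$.

The equation
\begin{equation}\label{flow}
\hat n_t=m_0\int_{-\infty}^\xi\hat u\,\hat n\,d\eta
\end{equation}
is a linear ordinary differential equation in $L^2$ with bounded, continuous coefficient. Given $\phi\in H^2$, we solve it with $\hat n(0)=\phi-\phi_{xx}$ and set $\Phi(t)\phi=G*n(t)$. Each $\Phi(t)$ is an isomorphism of $H^2$ that preserves real functions.

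\begin{lem}\label{l3.1}
Let $\phi\in H^2$ and $\psi(t)=\Phi(t)\phi$, and let $n$ be the momentum of $\psi$.

(i) We have $\psi\in C([0,\infty);H^2)\cap C^1([0,\infty);H^1)$ and
\begin{equation}\label{psit}
\psi_t+u^2\psi_x-uu_x\psi=uN,\qquad\text{that is,}\qquad \hat\psi_t=\hat u\hat N.
\end{equation}

(ii) Fix $\xi$. If $\psi(t)$ vanishes on $(-\infty,q(t,\xi))$ for one $t$, then it does so for all $t$. The same holds for $n(t)$.

(iii) $K(t)\Phi(t)=\Phi(t)K_0$ on $H^2$.

(iv) $\|u(t)-\Phi(t)\phi\|=\|u_0-e^{tK_0}\phi\|$.
\end{lem}

\begin{proof}
(i) In Eulerian variables \eqref{flow} reads
\begin{equation}\label{neq}
n_t+u^2n_x+3uu_xn=m\int_{-\infty}^xun\,dy.
\end{equation}
In particular $n\in C([0,\infty);L^2)\cap C^1([0,\infty);H^{-1})$. For Schwartz functions $u$ and $\psi$, differentiation gives
\begin{align*}
(1-\partial_x^2)(u^2\psi_x-uu_x\psi)&=u^2n_x+3uu_xn-(um_x+3u_xm)\psi,\\
(1-\partial_x^2)(uN)&=mN-2u_xm\psi-u(m\psi)_x,\\
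(N+u_x\psi-u\psi_x)_x&=un.
\end{align*}
Combining these formulas, we find
\[
(1-\partial_x^2)(uN-u^2\psi_x+uu_x\psi)=m\int_{-\infty}^xun\,dy-u^2n_x-3uu_xn.
\]
By density this holds in $H^{-1}$ for all $u,\psi\in H^2$. Hence \eqref{neq} is equivalent to \eqref{psit}.

(ii) Both \eqref{flow} and $\hat\psi_t=\hat u\int_{-\infty}^\xi m_0\hat\psi\,d\eta$ restrict to linear ordinary differential equations in $L^2(-\infty,\xi)$. The claim follows from uniqueness.

(iii) The momentum of $K(t)\psi(t)$ is $mN$, whose Lagrangian form is $m_0\hat N$. By \eqref{psit},
\[
(m_0\hat N)_t=m_0\int_{-\infty}^\xi\hat u\,(m_0\hat N)\,d\eta.
\]
So $m_0\hat N$ solves \eqref{flow}.

(iv) Let $\chi_0\in H^2$. By (iii), the function $\chi(t)=\Phi(t)e^{-tK_0}\chi_0$ and its momentum, again denoted by $n$, satisfy
\begin{equation}\label{orth}
\hat n_t=m_0(\hat M-\hat N),\qquad\text{where}\quad \hat M=\int_{-\infty}^\xi\hat u\hat n\,d\eta,\quad \hat N=\int_{-\infty}^\xi m_0\hat\chi\,d\eta.
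\end{equation}
The function $\chi=u$ also satisfies \eqref{orth}, because then $\hat n=m_0$ and $\hat M=\hat N$. Now let $\chi$ be any solution of the linear equation \eqref{orth}. As in (i), we have $\hat\chi_t=\hat u\hat N-q_\xi^{-1/2}(K\chi)(t,q)$. Since $\|\chi\|^2=\int\hat n\,\overline{\hat\chi}\,d\xi$, it follows that
\[
\frac{d}{dt}\|\chi\|^2=\int_\R\big(\hat M\,\overline{\hat N}\big)_\xi\,d\xi-\langle K\chi,\chi\rangle-\langle\chi,K\chi\rangle.
\]
Both $\hat M$ and $\hat N$ tend to $\langle\chi,u\rangle$ as $\xi\to+\infty$, so the right-hand side vanishes by \eqref{adj}. Applying this to the difference of our two solutions, we obtain
\[
\|u(t)-\Phi(t)e^{-tK_0}\chi_0\|=\|u_0-\chi_0\|.
\]
For a given $t$, it remains to choose $\chi_0=e^{tK_0}\phi$.
\end{proof}

\subsection{Escape of the energy}

\begin{thm}\label{t3.1}
Let $u$ be a global solution of \eqref{e1.1}. If $m_0$ does not vanish identically on $(\xi,\infty)$, then
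\begin{equation}\label{escape}
\lim_{t\to\infty}\int_{-\infty}^{q(t,\xi)}(u^2+u_x^2)(t,x)\,dx=0.
\end{equation}
\end{thm}

\begin{proof}
Choose an open interval $I\subset(\xi,\infty)$ in which $m_0$ has no zero. If $\phi\in C_c^\infty(I)$, then $\Phi(t)\phi$ vanishes on the left of $q(t,\xi)$ by Lemma \ref{l3.1}(ii). Part (iv) of the same lemma gives
\begin{equation}\label{dist}
\|u(t)\|_{H^1(-\infty,q(t,\xi))}\le\|u_0-e^{tK_0}\phi\|\qquad\text{for all }\phi\in C_c^\infty(I).
\end{equation}

Let $\Pi=\Pi_\delta$ be the projection associated with $K_0$, and let $r\in\Ran\Pi$. By Lemma \ref{l2.3} there is a linear map $S:\Ran\Pi\to C_c^\infty(I)$ such that $\Pi S$ is the identity. It is bounded into $H^1$, since its domain has finite dimension. For $\phi=Se^{-tK_0}r$ we have
\[
e^{tK_0}\phi=r+e^{tK_0}(1-\Pi)Se^{-tK_0}r.
\]
The spectrum of $K_0$ on $\ker\Pi$ lies in $\{\re\mu\le\delta\}$. Its spectrum on $\Ran\Pi$ lies in $\{\re\mu\ge\delta'\}$ for some $\delta'>\delta$. By the spectral radius formula, the last term tends to zero as $t\to\infty$. Hence \eqref{dist} implies
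\[
\limsup_{t\to\infty}\|u(t)\|_{H^1(-\infty,q(t,\xi))}\le\|u_0-r\|.
\]
By Lemma \ref{l2.2}, we can choose $\delta$ and $r$ to make the right-hand side arbitrarily small.
\end{proof}

\subsection{The sign of the solution}

\begin{thm}\label{t3.2}
Let $u$ be a global solution of \eqref{e1.1}. If $m_0(\xi)\ne0$, then $u(t,q(t,\xi))$ has the sign of $m_0(\xi)$ for all large $t$.
\end{thm}

\begin{proof}
Since $-u$ is also a solution, we may assume that $m_0(\xi)>0$. Choose $\alpha<\xi<\beta$ with $m_0>0$ on $[\alpha,\beta]$. Theorem \ref{t3.1} applies at $\beta$. Interpolating between \eqref{escape} and \eqref{bound}, we get
\begin{equation}\label{small}
\varepsilon(t):=\|u(t)\|_{W^{1,7/2}(-\infty,q(t,\beta))}\longrightarrow0\qquad\text{as }t\to\infty.
\end{equation}

Fix $t$, and write $a=q(t,\xi)$, $b=q(t,\beta)$ and $A=u+u_x$. Then $A_x=A-m$. Suppose that $A(a)\le0$. Since $m>0$ on $[a,b]$, we have $A\le0$ on $[a,b]$. Let
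\[
W(y)=\max(y^{1/3},y),\qquad w(x)=W(b-x).
\]
Then $w(b)=0$ and $\int_0^\infty W^{-2}dy=4$. Also $W-W'\ge0$ for $y>1$, and $W-W'\ge-\frac13y^{-2/3}$ for $0<y<1$. Integration by parts gives
\begin{align*}
\int_a^bmw\,dx&=A(a)w(a)+\int_a^bA\,(w+w_x)\,dx\\
&\le\frac13\int_{b-1}^b|A|\,(b-x)^{-2/3}dx\le C\varepsilon(t),
\end{align*}
because $y^{-2/3}\in L^{7/5}(0,1)$. By \eqref{casimir} and H\"older's inequality,
\[
\int_\xi^\beta m_0^{2/3}d\eta=\int_a^bm^{2/3}dx\le4^{1/3}\Big(\int_a^bmw\,dx\Big)^{2/3}\le C\varepsilon(t)^{2/3}.
\]
This contradicts \eqref{small} when $t$ is large. Hence $u+u_x>0$ at $q(t,\xi)$ for all large $t$.

The mirror image of this argument, on $[q(t,\alpha),q(t,\xi)]$, shows that $u-u_x>0$ at $q(t,\xi)$ for all large $t$. Adding the two inequalities completes the proof.
\end{proof}

\section{Oscillation of the Jost solutions}

In this section we again fix a real $u\in H^s$, with momentum $m$. For $\lambda>0$ we study real solutions of
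\begin{equation}\label{ode}
\psi-\psi_{xx}=\lambda mN,\qquad N=\int_{-\infty}^xm\psi\,dy.
\end{equation}

\begin{lem}\label{l4.1}
Let $\psi\in H^2(-\infty,b)$ be a real solution of \eqref{ode} on $(-\infty,b)$ that does not vanish identically on any half-line $(-\infty,x)$. Then
\begin{equation}\label{pos}
\psi\psi_x+\frac\lambda2N^2=\int_{-\infty}^x(\psi^2+\psi_x^2)\,dy>0\qquad\text{for }x\le b.
\end{equation}
In particular, $\psi$ and $N$ have no common zero. If $\lambda\|u\|_{H^1(-\infty,b)}^2<2$, then $\psi$ has no zero in $(-\infty,b]$.
\end{lem}

\begin{proof}
The two sides of the identity in \eqref{pos} have the same derivative, and both vanish at $-\infty$. If $\psi(x)=0$, integration by parts gives $N(x)=\int_{-\infty}^x(u\psi+u_x\psi_x)\,dy$. Therefore
\[
0<\|\psi\|_{H^1(-\infty,x)}^2=\frac\lambda2N(x)^2\le\frac\lambda2\|u\|_{H^1(-\infty,x)}^2\|\psi\|_{H^1(-\infty,x)}^2,
\]
which proves the last assertion.
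\end{proof}

To construct such solutions, consider the Volterra equation
\[
\varphi(x)=1-\frac\lambda2\int_{-\infty}^x\big(1-e^{-2(x-y)}\big)m(y)\int_{-\infty}^ye^{z-y}m(z)\varphi(z)\,dz\,dy.
\]
Since $m\in L^2$, the function $|m(y)|\int_{-\infty}^ye^{z-y}|m(z)|\,dz$ is integrable. Successive approximations therefore give a bounded real solution $\varphi$, with $\varphi(-\infty)=1$. The Jost solution $\psi_\lambda=e^x\varphi$ satisfies \eqref{ode} on $\R$, and it meets the hypotheses of Lemma \ref{l4.1} for every $b$. So we can write
\[
(\psi_\lambda,N[\psi_\lambda])=\rho\,(\cos\theta_\lambda,\sin\theta_\lambda),\qquad\rho>0,
\]
with a $C^1$ function $\theta_\lambda$.

\begin{lem}\label{l4.2}
Let $a<b$ and $\Delta_\lambda=\theta_\lambda(b)-\theta_\lambda(a)$.

(i) We always have
\[
\limsup_{\lambda\to\infty}\lambda^{-1/3}|\Delta_\lambda|\le4\pi\int_a^b|m|^{2/3}dx.
\]

(ii) If $m\ge0$ on $[a,b]$, then $\Delta_\lambda\ge-\pi$ for every $\lambda>0$.

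(iii) If $m>0$ on $[a,b]$, then
\[
\liminf_{\lambda\to\infty}\lambda^{-1/3}\Delta_\lambda\ge\frac\pi4\int_a^bm^{2/3}dx.
\]
\end{lem}

\begin{proof}
We drop the subscript $\lambda$ from $\psi$ and $\theta$.

(i) Let $\overline m=\max_{[a,b]}|m|$, and consider a closed subinterval of length
\[
\ell\le\tfrac12\big(1+(\lambda\overline m^2)^{1/3}\big)^{-1}.
\]
Suppose that $\theta$ varies by $2\pi$ or more on it. Then it contains a zero of $N$ and two zeros of $\psi$, hence also a zero of $\psi_x$. Taking suprema over the subinterval, we get $\sup|N|\le\overline m\ell\sup|\psi|$ and
\[
\sup|\psi|\le\ell^2\sup|\psi_{xx}|\le(\ell^2+\lambda\overline m^2\ell^3)\sup|\psi|\le\tfrac38\sup|\psi|.
\]
So $\psi=N=0$ there, contrary to Lemma \ref{l4.1}. Covering $[a,b]$ by such subintervals, we obtain
\[
\limsup_{\lambda\to\infty}\lambda^{-1/3}|\Delta_\lambda|\le4\pi\,\overline m^{2/3}(b-a).
\]
Applying this to each piece of a partition gives an upper Riemann sum, and (i) follows.

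(ii) If $\Delta_\lambda<-\pi$, there are an integer $k$ and a subinterval $[a',b']$ on which $|\theta-k\pi|<\pi/2$, such that $\theta(a')>k\pi>\theta(b')$. On this subinterval $(-1)^kN_x=(-1)^km\psi\ge0$. But $(-1)^kN$ is positive at $a'$ and negative at $b'$, a contradiction.

(iii) We claim that, for all large $\lambda$ and all $x_0\in[a,b]$, the function $N$ has a zero in $(x_0,x_0+4/k)$, where $k=(\lambda m(x_0)^2)^{1/3}$.

Suppose that the claim fails along a sequence of pairs $(\lambda,x_0)$ with $\lambda\to\infty$. Put
\[
f(y)=\psi(x_0+y/k),\qquad g(y)=\frac{k}{m(x_0)}N(x_0+y/k),\qquad p(y)=\frac{m(x_0+y/k)}{m(x_0)}.
\]
By \eqref{ode} and \eqref{pos},
\[
g'=pf,\qquad f''=k^{-2}f-pg,\qquad ff'+\tfrac12g^2>0.
\]
Here $k\to\infty$ and $p\to1$ locally uniformly. Multiply $(f,g)$ by a constant so that $(f,f',g)(0)$ is a unit vector. Along a subsequence, $(f,f',g)$ converges locally uniformly on $\R$. The limit of $g$, still denoted by $g$, is a nonzero solution of
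\[
g'''=-g,\qquad g'g''+\tfrac12g^2\ge0\quad\text{on }\R.
\]
It has the form
\[
g=c_0e^{-y}+c_1e^{y/2}\cos\Big(\frac{\sqrt3}{2}y+c_2\Big).
\]
If $c_0\ne0$, then $g'g''+\frac12g^2\sim-\frac12c_0^2e^{-2y}$ as $y\to-\infty$, which is impossible. Hence $c_0=0$ and $c_1\ne0$. Since $2\pi/\sqrt3<4$, the limit changes sign in $(0,4)$. So do the approximating functions, and this contradiction proves the claim.

Let $\underline m=\min_{[a,b]}m$. By the claim, for large $\lambda$ the function $N$ has at least $\frac14(\lambda\underline m^2)^{1/3}(b-a)-1$ zeros in $[a,b]$. At each of them $\theta\in\pi\mathbb Z$ and $\theta_x=m>0$. Thus $\theta$ increases by $\pi$ from one zero to the next, and
\[
\Delta_\lambda\ge\pi\Big(\tfrac14(\lambda\underline m^2)^{1/3}(b-a)-2\Big).
\]
Applying this to each piece of a partition gives a lower Riemann sum, and (iii) follows.
\end{proof}

\section{Blow-up data}

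We can now characterize the data that lead to blow-up.

\begin{thm}\label{t5.1}
Let $u_0\in H^s(\R)$ with $s>5/2$, let $m_0=u_0-\partial_x^2u_0$, and let $T^*$ be the maximal time of existence of the solution $u$ of \eqref{e1.1}.

(i) If $m_0\ge0$ on $\R$, or $m_0\le0$ on $\R$, then $T^*=\infty$.

(ii) If $m_0$ takes both positive and negative values, then $T^*<\infty$. In this case $u$ remains bounded, while
\begin{equation}\label{break}
\liminf_{t\uparrow T^*}\ \inf_{x\in\R}\,(uu_x)(t,x)=-\infty.
\end{equation}
\end{thm}

\begin{proof}
Part (i) is known \cite{wy,ylz}, and we recall the argument. By \eqref{transport}, $m(t)$ has one sign. Since $|G'|=G$ almost everywhere, it follows that $|u_x|\le|u|\le\|u_0\|$. Proposition \ref{p2.1} then gives $T^*=\infty$.

For (ii), suppose that $m_0$ takes both signs and that $T^*=\infty$.

\smallskip
{\it Step 1. Choice of two characteristics.} Replacing $u$ by $-u$ if necessary, we may assume that $m_0(\xi_1)>0$ for some $\xi_1$, and that $m_0$ takes a negative value on the right of $\xi_1$. Choose $\xi_1'>\xi_1$ with $m_0>0$ on $[\xi_1,\xi_1']$, and set
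\[
Y=\int_{\xi_1}^{\xi_1'}m_0^{2/3}d\xi,\qquad \xi_0=\inf\{\xi>\xi_1:\ m_0(\xi)<0\}.
\]
Then $\xi_0>\xi_1'$ and $m_0\ge0$ on $[\xi_1',\xi_0]$. By the definition of $\xi_0$, there is a point $\xi_2>\xi_0$ such that
\[
m_0(\xi_2)<0,\qquad\int_{\xi_0}^{\xi_2}|m_0|^{2/3}d\xi\le\frac Y{32}.
\]
By Theorem \ref{t3.2}, there is a time $T$ such that
\begin{equation}\label{signs}
u(t,q(t,\xi_1))>0>u(t,q(t,\xi_2))\qquad\text{for all }t\ge T.
\end{equation}

\smallskip
{\it Step 2. Large winding at time $T$.} Let $\psi_\lambda$ and $\theta_\lambda$ be the functions of Section 4 for the profile $u(T)$. We apply parts (iii), (ii) and (i) of Lemma \ref{l4.2} to the images under $q(T,\cdot)$ of $[\xi_1,\xi_1']$, $[\xi_1',\xi_0]$ and $[\xi_0,\xi_2]$, respectively. In view of \eqref{casimir},
\[
\liminf_{\lambda\to\infty}\lambda^{-1/3}\big[\theta_\lambda(q(T,\xi_2))-\theta_\lambda(q(T,\xi_1))\big]\ge\frac\pi4Y-\frac{4\pi}{32}Y>0.
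\]
We can therefore fix $\lambda>0$ such that
\begin{equation}\label{large}
\theta_\lambda(q(T,\xi_2))-\theta_\lambda(q(T,\xi_1))>3\pi.
\end{equation}

\smallskip
{\it Step 3. Evolution of the angle.} Since $\Phi(T)$ is invertible, there is a real $\phi\in H^2$ such that $\psi(t)=\Phi(t)\phi$ satisfies $\psi(T)=\psi_\lambda$ on $(-\infty,q(T,\xi_2)]$. By Lemma \ref{l3.1}(iii),
\[
(1-\lambda K(t))\psi(t)=\Phi(t)(1-\lambda K_0)\phi.
\]
The momentum of this function is $\psi-\psi_{xx}-\lambda mN$. It vanishes on the left of $q(t,\xi_2)$ when $t=T$, and hence for all $t$ by Lemma \ref{l3.1}(ii). The same part of that lemma shows that $\psi(t)$ does not vanish identically on any left half-line. Thus Lemma \ref{l4.1} applies to $\psi(t)$ with $b=q(t,\xi_2)$.

Consequently there is a continuous function $\theta$ on $[T,\infty)\times[\xi_1,\xi_2]$ such that
\[
(\psi,N)(t,q(t,\xi))=\rho\,(\cos\theta,\sin\theta),\qquad \rho>0,\qquad\theta(T,\xi)=\theta_\lambda(q(T,\xi)).
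\]
By \eqref{psit}, $\theta$ is $C^1$ in $t$. At a point where $\psi=0$, the same equation gives $\frac d{dt}\psi(t,q(t,\xi))=uN$. This means that
\[
\theta_t(t,\xi)=-u(t,q(t,\xi))\qquad\text{whenever }\theta(t,\xi)\in\frac\pi2+\pi\mathbb Z.
\]
By \eqref{signs}, $\theta(\cdot,\xi_1)$ can cross these levels only downward, and $\theta(\cdot,\xi_2)$ only upward. Hence, for $t\ge T$,
\[
\theta(t,\xi_1)\le\theta(T,\xi_1)+\pi,\qquad\theta(t,\xi_2)\ge\theta(T,\xi_2)-\pi.
\]
Together with \eqref{large}, this yields
\[
\theta(t,\xi_2)-\theta(t,\xi_1)>\pi\qquad\text{for all }t\ge T.
\]
In particular, $\psi(t)$ has a zero in $[q(t,\xi_1),q(t,\xi_2)]$ for every $t\ge T$.

\smallskip
{\it Step 4. Conclusion.} The last assertion of Lemma \ref{l4.1} now implies that
\[
\int_{-\infty}^{q(t,\xi_2)}(u^2+u_x^2)\,dx\ge\frac2\lambda\qquad\text{for all }t\ge T.
\]
But $m_0$ is negative just to the right of $\xi_2$, so this contradicts Theorem \ref{t3.1}. Therefore $T^*<\infty$.

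The solution is bounded by \eqref{bound}. If \eqref{break} failed, then by \eqref{transport} $q_\xi$ would be bounded away from zero on $[0,T^*)\times\R$. Then $\int m^2dx=\int m_0^2q_\xi^{-2}d\xi$ would be bounded, and so would $\|u_x\|_{L^\infty}$. This contradicts Proposition \ref{p2.1} and completes the proof.
\end{proof}

\begin{rmk}
The equation is invariant under $u(t,x)\mapsto u(-t,-x)$. Hence a solution is global forward in time if and only if it is global backward in time. This is false for the CH equation, where a momentum that changes sign once, from negative to positive, gives a solution that is global only forward in time.
\end{rmk}

\begin{rmk}
Since $m_0$ tends to zero at infinity, an arbitrarily small perturbation in $H^s$ makes it change sign. By Theorem \ref{t5.1}, the data that lead to blow-up form an open dense subset of $H^s(\R)$.
\end{rmk}

\begin{rmk}
The proof gives no explicit upper bound for $T^*$. It also uses the continuity of $m_0$ and the escape of energy on the line. The range $3/2<s\le5/2$ and the periodic problem are therefore not covered.
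\end{rmk}

\end{document}
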